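\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\overset{\rm law}{\to}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}{\vrule width6pt height6pt depth0pt}\par}

\begin{document}

\begin{center}
{\Large\bf A short proof of the finite cumulant criterion\\[2pt]
in the second Wiener/Wigner chaos}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract}:
Nourdin and Poly proved that finitely many cumulants decide whether a sequence of double
Wiener-It\^o integrals converges in law to the sum of a finite-rank double integral and an
independent Gaussian variable. We give a short proof of their theorem in full generality.
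By the Cauchy-Schwarz inequality, the normalized cumulants obey a linear recurrence up to a
vanishing error. The recurrence carries convergence from finitely many cumulants to all of them,
and the method of moments concludes. The same argument applies to double Wigner integrals.

\medskip
\noindent{\bf Keywords}: Cumulants; linear recurrence; method of moments; second Wiener chaos;
second Wigner chaos.

\medskip
\noindent{\bf Mathematics Subject Classification}: 46L54, 60F05, 60G15, 60H05.
}

\section{Introduction}

Take real symmetric matrices $M_n$ and standard Gaussian vectors $X_n$ of matching sizes, and form
\[
F_n=\langle M_nX_n,X_n\rangle-{\rm Tr}\,M_n,\quad n\geq 1.
\]
Each $F_n$ has the law of an element of the second Wiener chaos, and its cumulant of order
$r\geq 2$ is $2^{r-1}(r-1)!\,p_r$, where $p_r={\rm Tr}\,M_n^r$. Suppose that $p_2$, $p_3$ and $p_4$
all tend to the same integer $\nu\geq 1$. Writing $\lambda_k$ for the eigenvalues of $M_n$, we have,
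for each $r\geq 2$,
\[
|p_{r+1}-p_r|=\Big|\sum_k\lambda_k^{r-1}\cdot\lambda_k(\lambda_k-1)\Big|
\leq p_2^{(r-1)/2}\sqrt{p_4-2p_3+p_2}\longrightarrow 0 .
\]
So every $p_r$ with $r\geq 2$ tends to $\nu$, and $F_n$ converges in law to a centered chi-square
variable with $\nu$ degrees of freedom. This is a special case of a theorem of Nourdin and Peccati
\cite{noncentral}, obtained without locating a single eigenvalue.

\bigskip

The main result of Nourdin and Poly \cite[Theorem 3.4]{NP}, recalled below as
Theorem~\ref{main}, gives a finite list of cumulant conditions for every target of the form
$N+I_2^W(f)$, where $f$ has finite rank and $N$ is an independent centered Gaussian variable.
We show that the computation above is all that this theorem requires.

The original proof has three stages. First, all limits in law of the second chaos are classified,
by means of hypercontractivity, the theorems of Montel and Hurwitz, and a closure property of the
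Laguerre-P\'olya class. Next, a convergent subsequence is extracted. Finally, the eigenvalues of its
limit are located, and their multiplicities are found from a Vandermonde system.
The classification also has real-variable proofs (see Arcones \cite{Arcones} and Bogachev, Kosov,
Nourdin and Poly \cite{BKNP}), but these replace only the first stage.

Other routes to criteria of this type are known. Azmoodeh, Peccati and Poly \cite{APP} treat
the case $N=0$ with simple eigenvalues, using the iterated $\Gamma$ operators of Malliavin
calculus and a recursion for the moments of the limit. Krein \cite{Krein} extends the Malliavin
approach to targets with a Gaussian part. For $N=0$, Arras, Azmoodeh, Poly and Swan \cite{AAPS}
group the eigenvalues of $F_n$ around those of the target, and then combine the integrality of the
multiplicities with a Vandermonde matrix. These three works prescribe the cumulants of lowest
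order, whereas \cite{NP} allows any block of consecutive orders. They also reach conclusions that
we do not pursue, namely higher chaoses in \cite{APP,Krein} and Wasserstein bounds in \cite{AAPS}.

\bigskip

Our proof needs no classification, no subsequence, no Malliavin calculus, no hypercontractivity and
no matching of eigenvalues. It consists of one inequality, (\ref{rec}) below, which is a linear
recurrence with a small error. We run it forwards and backwards from the given block of cumulants.
There is no separate argument for the Gaussian part, and the purely Gaussian case is proved
along with the others instead of being quoted from \cite{NuP}.

Several ingredients come from earlier work. The polynomial $Q$ and the use of its positivity are
due to \cite{NP}, and the resulting quantity is written as a squared norm in \cite[Lemma 3.1]{APP}.
That a singular positive Hankel matrix forces a linear recurrence is a classical principle in
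moment problems, see Curto and Fialkow \cite{CF}; inequality (\ref{rec}) is an approximate form of it.
Bounds on high-order cumulant expressions by low-order ones appear in \cite[Section 5.3]{cumulants}
for the Gaussian target, and in Azmoodeh and Gasbarra \cite[Section 3.1]{AG} for the product of two
independent Gaussians. Our contribution is the observation that the approximate recurrence,
applied to $F_n$ itself, proves the whole theorem.

\bigskip

Section 2 fixes the notation and lists the textbook facts that we use. The theorem is proved in
Section 3, and its free counterpart in Section 4.

\section{Preliminaries}

\subsection{Power sums associated to a symmetric kernel}

Let $L^2_s(\R_+^2)$ be the space of real symmetric square-integrable functions on $\R_+^2$, with
norm $\|\cdot\|$. For $g$ in this space, $\{\lambda_k(g)\}_{k\geq1}$ lists the non-zero eigenvalues of the
Hilbert-Schmidt operator with kernel $g$, repeated according to multiplicity. If there are finitely
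many, we say that $g$ has finite rank and we complete the list with zeros. Put
\[
p_r(g)=\sum_{k\geq1}\lambda_k(g)^r,\quad r\geq 2.
\]
Since $p_2(g)=\|g\|^2$, we have $|\lambda_k(g)|\leq\|g\|$ for all $k$, and therefore
\begin{equation}\label{bound}
\sum_{k\geq1}|\lambda_k(g)|^r\leq\|g\|^r,\quad r\geq 2.
\end{equation}

\subsection{Second Wiener chaos}

Let $W$ be a standard Brownian motion and let $g\in L^2_s(\R_+^2)$. By
\cite[Proposition 2.7.13]{book}, the double integral $I_2^W(g)$ has the law of
$\sum_k\lambda_k(g)(N_k^2-1)$, with $N_k\sim\mathcal N(0,1)$ independent. It is centered, has moments
of all orders, and its cumulants are
\begin{equation}\label{cum}
\kappa_r(I_2^W(g))=2^{r-1}(r-1)!\,p_r(g),\quad r\geq 2.
\end{equation}
As $|E[e^{i\lambda N_1^2}]|^{-4}=1+4\lambda^2$ for real $\lambda$, the same representation gives
\begin{equation}\label{char}
\big|E[e^{iI_2^W(g)}]\big|^{-4}=\prod_{k\geq1}\big(1+4\lambda_k(g)^2\big)\geq 4\|g\|^2 .
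\end{equation}

The first $r$ moments and the first $r$ cumulants of a random variable are polynomial functions of
each other. The two standard facts below, usually stated for moments
\cite[Theorems 25.12, 30.1 and 30.2]{Bill}, can thus be stated for cumulants.
Here the $Y_n$ are real random variables with moments of all orders.
\begin{enumerate}
\item[(A)] (Method of moments.) If $E[e^{tY}]<\infty$ for $t$ near $0$ and
$\kappa_r(Y_n)\to\kappa_r(Y)$ for every $r$, then $Y_n\law Y$.
\item[(B)] (Uniform integrability.) If $Y_n\law Y$ and $\sup_n|\kappa_r(Y_n)|<\infty$ for every $r$,
then $\kappa_r(Y_n)\to\kappa_r(Y)$ for every $r$.
\end{enumerate}

\subsection{Second Wigner chaos}

This subsection is used only in Section 4. Let $S$ be a free Brownian motion and let
$g\in L^2_s(\R_+^2)$. The double Wigner integral $I_2^S(g)$ is centered, with free cumulants
\begin{equation}\label{freecum}
\widehat\kappa_r(I_2^S(g))=p_r(g),\quad r\geq 2.
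\end{equation}
Indeed, diagonalizing $g$ gives $I_2^S(g)=\sum_k\lambda_k(g)(S_k^2-1)$, where the $S_k$ are freely
independent standard semicircular variables. The series converges in operator norm, because
$I_2^S$ is a bounded map from $L^2(\R_+^2)$ to the operators \cite[Section 5.3]{BS}.
Free cumulants add over freely independent terms, and those of $S_k^2$ all equal $1$
\cite[Lecture 12]{NS}.

As usual in free probability, convergence in law means convergence of all moments.
This is equivalent to convergence of all free cumulants \cite[Lecture 11]{NS}.

\section{The proof in the classical Brownian motion case}

Fix $\mu_0\in\R$ and a kernel $f\in L^2_s(\R_+^2)$ of finite rank. Let $\mu_1,\ldots,\mu_a$ be the
{\it distinct} non-zero eigenvalues of $f$. Their multiplicities are arbitrary, and $a=0$ is allowed.
Set $m=1$ if $\mu_0=0$ and $m=2$ otherwise, and define
\[
P(x)=\prod_{i=1}^a(x-\mu_i)=\sum_{j=0}^a c_jx^j,\qquad
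Q(x)=\big(x^mP(x)\big)^2=\sum_{r=2}^{\deg Q}q_rx^r .
\]
Thus $q_r=Q^{(r)}(0)/r!$. Note that $c_a=1$, that $c_0\neq0$, and that $q_2=0$ when $\mu_0\neq0$.

\begin{theorem}[Nourdin and Poly]\label{main}
Let $F_\infty=N+I_2^W(f)$, where $N\sim\mathcal N(0,\mu_0^2)$ is independent of $W$, and let
$F_n=I_2^W(f_n)$ with $f_n\in L^2_s(\R_+^2)$. As $n\to\infty$, the convergence
\begin{enumerate}
\item[(i)] $F_n\law F_\infty$
\end{enumerate}
is equivalent to the following three conditions taken together:
\begin{enumerate}
\item[(ii-a)] $\kappa_2(F_n)\to\kappa_2(F_\infty)=\mu_0^2+2\|f\|^2$;
\item[(ii-b)] $\displaystyle\sum_{r=3}^{\deg Q}\frac{q_r\,\kappa_r(F_n)}{2^{r-1}(r-1)!}\to
\sum_{r=3}^{\deg Q}\frac{q_r\,\kappa_r(I_2^W(f))}{2^{r-1}(r-1)!}$;
\item[(ii-c)] $\kappa_r(F_n)\to\kappa_r(I_2^W(f))$ for $a$ consecutive values of $r\geq 2m$.
\end{enumerate}
\end{theorem}

The statement in \cite{NP} also assumes $|\mu_0|+\|f\|>0$, which we shall not need.
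Two examples show what the conditions look like.
\begin{enumerate}
\item If $f=0$ and $\mu_0\neq0$, then $Q(x)=x^4$ and (ii-c) is empty. The conditions read
$\kappa_2(F_n)\to\mu_0^2$ and $\kappa_4(F_n)\to0$. This is the fourth moment theorem of Nualart and
Peccati \cite{NuP} for double integrals.
\item If $\mu_0\neq0$ and the only non-zero eigenvalue of $f$ is $1$, with multiplicity $\nu$, then
$Q(x)=x^6-2x^5+x^4$. Taking $r=4$ in (ii-c), the conditions read
$\kappa_2(F_n)\to\mu_0^2+2\nu$, $\kappa_4(F_n)\to48\nu$ and
$\kappa_6(F_n)-20\kappa_5(F_n)+80\kappa_4(F_n)\to0$.
\end{enumerate}

Write $\lambda_{k,n}=\lambda_k(f_n)$ and $d_r(n)=p_r(f_n)-p_r(f)$. The next lemma is the heart of
the proof.

\begin{lemma}\label{key}
Suppose that $\sup_n\|f_n\|<\infty$, that $\Delta_n:=\sum_kQ(\lambda_{k,n})\to0$, and that
$d_r(n)\to0$ for $a$ consecutive values of $r\geq m+1$. Then $d_r(n)\to0$ for every $r\geq m+1$.
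\end{lemma}

\noindent{\it Proof}.
Let $r\geq m+1$. The polynomial $x^rP(x)$ vanishes at every $\lambda_k(f)$, so
\[
\sum_{j=0}^ac_j\,d_{r+j}(n)=\sum_{k\geq1}\lambda_{k,n}^{r-m}\cdot\lambda_{k,n}^mP(\lambda_{k,n}).
\]
By the Cauchy-Schwarz inequality and (\ref{bound}),
\begin{equation}\label{rec}
\big|c_0\,d_r(n)+c_1\,d_{r+1}(n)+\cdots+c_a\,d_{r+a}(n)\big|
\leq\|f_n\|^{r-m}\sqrt{\Delta_n}\longrightarrow0 .
\end{equation}
If $a=0$, this is the claim. Otherwise, consider the $a+1$ sequences $d_r,\ldots,d_{r+a}$.
If the first $a$ of them tend to zero, so does the last, since $c_a\neq0$. If the last $a$ of them
tend to zero, so does the first, since $c_0\neq0$. Starting from the given block, we therefore reach
all higher indices one at a time, and likewise all lower indices down to $m+1$.
\qed

\bigskip

\noindent{\it Proof of Theorem \ref{main}}.
All the variables are centered. Since $N$ is Gaussian and independent of $W$, we have
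$\kappa_r(F_\infty)=\kappa_r(I_2^W(f))$ for $r\geq3$, and also for $r=2$ when $\mu_0=0$.

\medskip

{\it Sufficiency}. Assume (ii-a), (ii-b) and (ii-c), and translate them by means of (\ref{cum}).
By (ii-a), $\|f_n\|$ is bounded. As $Q$ vanishes at every $\lambda_k(f)$,
\[
\Delta_n=q_2\,d_2(n)+\sum_{r=3}^{\deg Q}q_r\,d_r(n).
\]
The sum over $r\geq3$ tends to zero by (ii-b). So does $q_2d_2(n)$: either $\mu_0\neq0$ and $q_2=0$,
or $\mu_0=0$ and (ii-a) says that $d_2(n)\to0$. Finally, (ii-c) supplies the block required in
Lemma~\ref{key}, because $2m\geq m+1$.

The lemma gives $d_r(n)\to0$ for all $r\geq3$. Together with (ii-a), this means that every
cumulant of $F_n$ converges to that of $F_\infty$. Now $F_\infty$ is a finite linear combination of
independent Gaussian and centered chi-square variables, so $E[e^{tF_\infty}]<\infty$ for $t$ near $0$.
Hence (i) follows from (A).

\medskip

{\it Necessity}. Assume (i). By (\ref{char}),
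\[
4\|f_n\|^2\leq\big|E[e^{iF_n}]\big|^{-4}\longrightarrow\big|E[e^{iF_\infty}]\big|^{-4}
=e^{2\mu_0^2}\prod_{k\geq1}\big(1+4\lambda_k(f)^2\big)<\infty .
\]
So $\|f_n\|$ is bounded, and by (\ref{bound}) and (\ref{cum}) each cumulant of $F_n$ is bounded in $n$.
By (B), $\kappa_r(F_n)\to\kappa_r(F_\infty)$ for every $r$, which gives (ii-a), (ii-b) and (ii-c).
\qed

\section{The proof in the free Brownian motion case}

Lemma \ref{key} concerns only power sums, so it also yields the free criterion
\cite[Theorem 4.3]{NP}, with no transfer from the Wiener chaos. We keep the notation
$\mu_0$, $f$, $a$, $m$, $Q$, $q_r$, $d_r$ and $\Delta_n$ of Section 3.

\begin{theorem}[Nourdin and Poly]\label{free}
Let $F_\infty=A+I_2^S(f)$, where $A$ is centered semicircular with variance $\mu_0^2$ and freely
independent of $S$, and let $F_n=I_2^S(f_n)$ with $f_n\in L^2_s(\R_+^2)$. Then $F_n\law F_\infty$
if and only if the following three conditions hold:
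\begin{enumerate}
\item[(ii-a)] $\widehat\kappa_2(F_n)\to\widehat\kappa_2(F_\infty)=\mu_0^2+\|f\|^2$;
\item[(ii-b)] $\sum_{r=3}^{\deg Q}q_r\,\widehat\kappa_r(F_n)\to
\sum_{r=3}^{\deg Q}q_r\,\widehat\kappa_r(I_2^S(f))$;
\item[(ii-c)] $\widehat\kappa_r(F_n)\to\widehat\kappa_r(I_2^S(f))$ for $a$ consecutive values of
$r\geq2m$.
\end{enumerate}
\end{theorem}

\noindent{\it Proof}.
The only free cumulant of $A$ that can be non-zero is $\widehat\kappa_2(A)=\mu_0^2$. By (\ref{freecum}),
$F_n\law F_\infty$ therefore holds if and only if $p_2(f_n)\to\mu_0^2+p_2(f)$ and $d_r(n)\to0$ for
all $r\geq3$. These limits imply the three conditions.

Conversely, (ii-a) is the first of these limits. It shows that $\|f_n\|$ is bounded and, as before,
that $q_2d_2(n)\to0$. Then (ii-b) gives $\Delta_n\to0$, and (ii-c) allows us to apply
Lemma~\ref{key}, which provides the remaining limits.
\qed

\bigskip

For instance, let $\mu_0\neq0$ and suppose that the only non-zero eigenvalue of $f$ is $1$, with
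multiplicity $\nu$. The target is then a semicircular variable plus a freely independent centered
free Poisson variable of rate $\nu$. Convergence to it is equivalent to
$\widehat\kappa_2(F_n)\to\mu_0^2+\nu$, $\widehat\kappa_4(F_n)\to\nu$ and
$\widehat\kappa_6(F_n)-2\widehat\kappa_5(F_n)\to-\nu$.

\end{document}
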